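\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\vt}{v_{\mathrm{tet}}}
\newcommand{\vo}{v_{\mathrm{oct}}}

\title[Lens space surgeries in connected sums]{Hyperbolic Knots with Lens Space Surgeries in Connected Sums of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker constructed knots in $L(r,1)\#L(s,1)$ with lens space surgeries and showed that their volumes are unbounded when $|r|,|s|\notin\{0,2,3\}$. We prove this for every $(r,s)\neq(0,0)$, with two-sided linear bounds on the volume. We then show that such knots are a rare phenomenon: almost every connected sum of two lens spaces contains no hyperbolic knot with a lens space surgery. Thus Baker's Lens Space Cabling Conjecture, which is false in general, holds for surgeries to almost every such sum.
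\end{abstract}

\maketitle

\section{The main results, context, and problems}

The manifold $L(r,1)\#L(s,1)$ is the double branched cover of the closed $3$--braid $\sigma_2^r\sigma_1^s$, so it has an open book whose page is a once-punctured torus. Baker's knot $K^{p,q}_{r,s}$ is the curve of slope $(p,q)$ on a page, and surgery along the page framing gives a lens space $L^{p,q}_{r,s}$. His main theorem \cite[Theorem 2]{baker} says that infinitely many of these knots are hyperbolic if $(r,s)\neq(0,0)$, and that their volumes are unbounded if $|r|,|s|\notin\{0,2,3\}$. We ask in which connected sums these conclusions hold.

Define the {\em depth} of $L(t,u)$ to be the distance from $\infty$ to $u/t$ in the Farey graph. Let $\vt$ and $\vo$ be the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}\label{thm:volume}
There is a universal constant $C$ such that, whenever $L^{p,q}_{r,s}$ has depth $n\geq C$, the knot $K^{p,q}_{r,s}$ is hyperbolic and
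\[ \vt\, n-C\ \leq\ \vol(K^{p,q}_{r,s})\ <\ \vo\, n. \]

For every $(r,s)\neq(0,0)$ these volumes are unbounded.
\end{theorem}

One would next like to replace $L(r,1)\#L(s,1)$ by an arbitrary connected sum of two lens spaces. Our main result is that this is almost never possible, by any construction.

\begin{theorem}\label{thm:main}
Consider the manifolds $L(p_1,q_1)\#L(p_2,q_2)$ indexed by the coprime pairs $0<q_i<p_i\leq Q$. The proportion of them that contain a hyperbolic knot with a lens space surgery tends to $0$ as $Q\to\infty$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The range $(r,s)\neq(0,0)$ in Theorem~\ref{thm:volume} is the one Baker expected, and the knots $K^{p,q}_{0,0}$ are not hyperbolic \cite[Remark 3]{baker}.
\item Theorem~\ref{thm:main} assumes nothing about the tunnel number, symmetry, or homology class of the knot. The resulting lens space is arbitrary, and may be $S^3$ or $S^1\times S^2$.
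\item Example~\ref{ex:explicit} gives an explicit connected sum with no such knot.
\end{enumerate}
\end{remark}

\subsection{The Lens Space Cabling Conjecture}
Greene proved that a knot in $S^3$ with a surgery to a non-trivial connected sum of lens spaces is a torus knot or a cable of one \cite{greenecabling}. Baker's Lens Space Cabling Conjecture \cite[Conjecture 9]{baker} proposes a list of all non-prime surgeries on knots in lens spaces, in which the only hyperbolic knots are the duals of the $K^{p,q}_{r,s}$. He proved it for non-hyperbolic knots \cite[Theorem 13]{baker}. Gainullin disproved it with a hyperbolic knot in $L(15,4)$ that has a surgery to $L(5,3)\#L(3,2)$ \cite{gainullin}. Baker--Hoffman--Licata found further hyperbolic knots with surgeries between lens spaces and their connected sums \cite{bhl}. We know of no earlier result that excludes all such hyperbolic knots from even one of the manifolds in Theorem~\ref{thm:main}. Together with the non-hyperbolic case, that theorem gives the following.

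\begin{cor}
For almost every connected sum $Y$ of two lens spaces, the Lens Space Cabling Conjecture holds for all surgeries that produce $Y$.
\end{cor}

We do not determine the exceptional set. By Gainullin's example it is larger than Baker's family.

\begin{prob}
Which connected sums of two lens spaces contain a hyperbolic knot with a lens space surgery? Can the volumes be unbounded in any that is not of the form $L(r,1)\#L(s,1)$?
\end{prob}

\subsection{Bundles and lattices}
Theorem~\ref{thm:volume} is a short deduction from estimates of Agol \cite{agol}, Gu\'eritaud--Futer \cite{gueritaud}, and Futer--Kalfagianni--Purcell \cite{fkpfilling,fkpcusp}. It follows the treatment of closed $3$--braids in \cite{fkpcusp}.

Theorem~\ref{thm:main} begins with Greene's method \cite{greenelens,greenecabling} of combining Donaldson's theorem with correction terms to embed linear lattices in $\Z^N$. We do not classify these embeddings. We show that they have a rounding property, similar to the cubiquity of Greene--Owens \cite{greeneowens}, which controls the embedding near each large partial quotient of $q_i/p_i$. For a typical connected sum this forces the knot to have the Floer homology of the connected sum of two Heegaard cores. Such a knot cannot be hyperbolic.

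\section{The basics}

\subsection{Linear lattices and strings}\label{sec:linear}
Let $q/p=[0;c_1,\dots,c_\ell]$ be a regular continued fraction with $c_\ell\geq2$, and write $\langle c_i,\dots,c_j\rangle$ for the denominator of $[0;c_i,\dots,c_j]$. The {\em linear lattice} $\Lambda(p,q)$ has a basis of {\em vertices} $x_1,\dots,x_m$. Consecutive vertices pair to $-1$, other pairs are orthogonal, and the {\em weights} $|x_a|^2$ are
\[ c_1+1,\ \underbrace{2,\dots,2}_{c_2-1},\ c_3+2,\ \underbrace{2,\dots,2}_{c_4-1},\ c_5+2,\ \dots \]
with the last weight lowered by one if $\ell$ is odd. It is the intersection form of a positive definite plumbing with boundary $-L(p,q)=L(p,p-q)$.

For even $k$, the $c_k-1$ vertices of weight $2$ displayed above form a {\em string} of {\em size} $c_k$. It is {\em long} if $c_k\geq200$. The {\em gap} between the strings with indices $k<k'$ is $\langle c_{k+1},\dots,c_{k'-1}\rangle$. A set of strings is {\em coprime} if its gaps have greatest common divisor $1$. Up to sign, a gap is the determinant of the primitive vectors in $\Z^2$ given by the convergents of orders $k-1$ and $k'-1$. Hence in a coprime set the gaps between consecutive members already have greatest common divisor $1$.

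Let $F_a$ and $F'_a$ be the determinants of the chains of vertices strictly before and strictly after $x_a$. The dual basis satisfies the standard relations
\begin{equation}\label{eq:dual}
x_a^*\cdot x_b^*=\frac{F_aF'_b}{p}\ \ (a\leq b),\qquad x_a^*\equiv F_a\,x_1^* \bmod \Lambda(p,q),\qquad F'_a\equiv qF_a \bmod p,
\end{equation}
and $|x_1^*|^2=q/p$. Also $1/|x^*|^2$ is obtained from $|x|^2$ by subtracting a number in $(0,1)$ for each neighbor of the vertex $x$. So if $x$ is not in a string, then
\begin{equation}\label{eq:approx}
|x^*|\leq1,\qquad \bigl|\,x^*-x/|x|^2\,\bigr|=O(|x|^{-2}).
\end{equation}

If $x_a,x_{a+1}$ lie in the string with index $k$, set
\begin{equation}\label{eq:f}
f=F_{a+1}-F_a=\langle c_1,\dots,c_{k-1}\rangle,\qquad f'=F'_a-F'_{a+1}=\langle c_{k+1},\dots,c_\ell\rangle .
\end{equation}

Suppose a sum of linear lattices is embedded in $\Z^N$. After changing signs of coordinates, a long string of size $n$ takes the form $\epsilon_1-\epsilon_2,\dots,\epsilon_{n-1}-\epsilon_n$ for a set $E=\{\epsilon_1,\dots,\epsilon_n\}$ of coordinate vectors, its {\em block}. Different long strings have disjoint blocks. A vector orthogonal to the string is constant on $E$. A vertex adjacent to the string is constant on $E$ except at $\epsilon_1$ or $\epsilon_n$, where it differs by one. We call $e=\epsilon_2$ the {\em marker} of the string, and say that a vertex $v$ outside the string {\em hits} it if $v\cdot e\neq0$. Such a vertex is non-zero on at least $n-1$ coordinates of $E$.

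\subsection{Green matrices}\label{sec:green}
A {\em Green matrix} is a symmetric matrix with $G_{ij}=f_if'_j/p$ for $i\leq j$, where $p,f_i,f'_i>0$ and $f_i/f'_i$ is strictly increasing. It is classical, and easily checked, that $G$ is positive definite and $G^{-1}$ is tridiagonal with
\[ (G^{-1})_{i,i+1}=-1/\Delta_i,\qquad \Delta_i=(f_{i+1}f'_i-f_if'_{i+1})/p .\]
If the data are integers and $f'_i\equiv cf_i \bmod p$ for a fixed integer $c$, then $\Delta_i$ is an integer multiple of $\gcd(f_i,f_{i+1})$.

By \eqref{eq:dual}, all of this applies to the numbers $(F_a,F'_a)$ of a set of vertices. It also applies to the numbers $(f,f')$ of a set of long strings, and then $\Delta_i$ is the gap between consecutive members, by Euler's identity for continuants. In particular $\gcd(f_i)=1$ for a coprime set. Reversing the order of the vertices exchanges primed and unprimed quantities and preserves the gaps.

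\subsection{The lattice of a surgery}\label{sec:surgery}
Let $Y$ be one of the manifolds in Theorem~\ref{thm:main}, and let $K\subset Y$ be a hyperbolic knot with a surgery to a lens space $L$. Scharlemann showed that a knot in $S^1\times S^2$ with irreducible, $\partial$--irreducible exterior and a non-trivial reducible surgery is cabled \cite{scharlemann}. Hence $L\neq S^1\times S^2$. Boyer--Zhang showed that a reducible and a cyclic filling of a hyperbolic knot exterior have distance one \cite{boyerzhang}. Hence the surgery is integral.

Let $W$ be the $2$--handle cobordism from $Y$ to $L$. Reverse all orientations if necessary so that $W$ is positive definite. Cap off its ends with positive definite plumbings bounded by $Y$ and $-L$, with forms
\[ \Lambda_Y=\Lambda_1\oplus\Lambda_2\quad\text{and}\quad \Lambda_0=\Lambda(p_0,q_0). \]
Here $\Lambda_0=0$ if $L=S^3$. According to the orientation, either $\Lambda_a=\Lambda(p_a,q_a)$ for $a=1,2$, or $\Lambda_a=\Lambda(p_a,p_a-q_a)$ for $a=1,2$. The resulting closed manifold is simply connected and positive definite, so its form is $\Z^N$ \cite{donaldson}. Thus $\Lambda_Y\oplus\Lambda_0\subset\Z^N$ with corank one. Write $\pi_Y$ and $\pi_0$ for the orthogonal projections to the real spans of the two summands.

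Restriction identifies $H^2(W)$ with $\Z^N/(\Lambda_Y\oplus\Lambda_0)$. This group is also the first homology of the knot exterior. The meridian $\mu$ and the surgery slope $\lambda$ generate the kernels of the restrictions to $Y$ and to $L$, and $\lambda|_Y$ is dual to $[K]$. Put $A=\Lambda_Y^\perp$ and $B=\Lambda_0^\perp$. By Mayer--Vietoris, $\Lambda_Y$ and $\Lambda_0$ are primitive, and
\[ A/\Lambda_0=\Z\mu,\qquad B/\Lambda_Y=\Z\lambda .\]
Let $A_j\subset A$ be the preimage of $j\mu$, and let $w\in B$ be a preimage of $\lambda$. Then $\sigma=w-\pi_Yw$ spans the orthogonal complement of $\Lambda_Y\oplus\Lambda_0$ over $\R$. Since $\det B=\det\Lambda_0=p_0$, we have $|\sigma|^2=p_0/p_1p_2$.

To $y\in\Z^N$ associate the spin$^c$ structure with $c_1=2y-(1,\dots,1)$, and the {\em defect}
\[ \delta(y)=\tfrac18(c_1^2-N)=\sum_g\tfrac12\,y_g(y_g-1)\ \geq 0. \]
Each coordinate outside $\{0,1\}$ contributes at least $1$, and
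\begin{equation}\label{eq:polar}
\delta(y+a)+\delta(y+b)=\delta(y)+\delta(y+a+b)-a\cdot b .
\end{equation}
The plumbings are sharp \cite{osdouble}: on each, the minimum of $c_1^2-b_2$ over the extensions of a given spin$^c$ structure on the boundary is four times its correction term $d$. Therefore, for $\xi\in\Spinc(W)$,
\begin{equation}\label{eq:theta}
\Theta(\xi):=\min\{\delta(y):y|_W=\xi\}=\tfrac18\bigl(c_1(\xi)^2-1\bigr)+\tfrac12\bigl(d(Y,\xi)-d(L,\xi)\bigr).
\end{equation}
We call $\xi+\Z\mu$ the {\em row} of $\xi$ and $\xi+\Z\lambda$ its {\em column}.

\subsection{The mapping cone}
We use the surgery formula of Ozsv\'ath--Szab\'o \cite{osrational} over $\Z/2$, with the absolute gradings given in \cite[Section 1.1]{heddenlevine}. Identify relative spin$^c$ structures for $K$ with $\Spinc(W)$. There are complexes $\mathbb A_\xi$ and $\mathbb B_\xi=CF^+(Y,\xi)$, and maps $\mathbb A_\xi\to\mathbb B_\xi$ and $\mathbb A_\xi\to\mathbb B_{\xi+\lambda}$ of degree $-1$. Because $Y$ is an L-space and the framing is positive, $HF^+(L,\xi)$ is the kernel of the map on homology induced by their sum over the column of $\xi$. The tower $H_*(\mathbb B_\xi)$ has its bottom in degree $b_\xi=d(Y,\xi)+\frac14(c_1(\xi)^2-5)$.

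On the tower in $H_*(\mathbb A_\xi)$ the two maps are $U^{V_\xi}$ and $U^{H_\xi}$, where $V_\xi,H_\xi\geq0$ and
\begin{equation}\label{eq:VH}
(V_\xi-V_{\xi+\mu},\ H_{\xi+\mu}-H_\xi)\in\{(1,0),(0,1)\}.
\end{equation}
Both $\mu$ and $\lambda$ raise the Alexander grading. In high gradings $V=0<H$, and in low gradings $H=0<V$.

The next lemma is a form of the usual computation of correction terms from the cone. Compare \cite{niwucosmetic,wuyang}, and the L-space criterion of \cite{rr}.

\begin{lemma}\label{lem:cone}
We have $\Theta=\Theta^++\Theta^-$ and $\Theta^+\Theta^-=0$, where
\[ \Theta^+(\xi)=\sum_{k\geq0}V_{\xi+k\lambda},\qquad \Theta^-(\xi)=\sum_{k<0}H_{\xi+k\lambda}. \]
\end{lemma}

\begin{proof}
Abbreviate the subscript $\xi+k\lambda$ to $k$. Call an interval $[k,k']$ a {\em run} if it is minimal subject to $k\leq k'$, $V_k>0$, and $H_{k'}>0$. The sum over a run of the bottoms of the towers in $H_*(\mathbb A_i)$ is a non-zero element of $HF^+(L,\xi)$ killed by $U$. As $L$ is an L-space, there is only one run. If $H_i>0$ and $V_j>0$ with $i<j$, there would be runs in both $(-\infty,i]$ and $[j,\infty)$. So this never happens, and $\Theta^+\Theta^-=0$.

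The run begins at the last index $t$ with $V_t>0$, so $d(L,\xi)=b_t+1-2V_t$. By \eqref{eq:theta}, $2\Theta(\xi)=b_0-b_t+2V_t$. Now sum the relation $b_k-b_{k+1}=2V_k-2H_k$, using $H_k=0$ for $k<t$ and $V_k=0$ for $k>t$.
\end{proof}

\begin{lemma}\label{lem:rows}
The following hold, and also hold with rows and columns exchanged.
\begin{enumerate}[(a)]
\item On any interval in a row, $\Theta$ attains its maximum at an endpoint.
\item If $\xi$ minimizes $\Theta$ on its column, then $\Theta(\xi)\leq\Theta(\xi\pm\mu)+1$, and $\Theta\leq1$ somewhere on the row of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,k)\in\Z^2$ stand for $\xi+j\mu+k\lambda$. Color the unit square with lower left corner $(j,k)$ black if the pair \eqref{eq:VH} at $(j,k)$ is $(1,0)$, and white otherwise. Then $\Theta^+$ counts the black squares northeast of a point, and $\Theta^-$ counts the white squares southwest of it. This description is symmetric under exchanging the axes, and under a half turn that exchanges the colors.

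Along a row, $\Theta^+$ is non-increasing, $\Theta^-$ is non-decreasing, and $\Theta=\max(\Theta^+,\Theta^-)$. This gives (a).

For (b) we may assume $\Theta(0,0)=\Theta^+(0,0)>0$. Let $t\geq0$ be the greatest height of a black square in the northeast quadrant. Then $\Theta^+(0,t)>0$, so $\Theta^+(0,t)=\Theta(0,t)\geq\Theta^+(0,0)$. Hence all black squares of the quadrant have height $t$. It follows that $\Theta^+(j,0)$ falls to zero in steps of at most one as $j$ increases from $0$. Since $\Theta=\Theta^+$ wherever $\Theta^+>0$, this gives (b).
\end{proof}

\section{The main arguments}

\subsection{Volumes}
\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $S$ be the page, $\varphi$ the monodromy, and $K=K^{p,q}_{r,s}\subset S$. The slopes $K$ and $\varphi(K)$ form a genus one Heegaard diagram of $L^{p,q}_{r,s}$, so $n$ is the Farey distance between them. Assume $n\geq1$.

Choose a Farey path from $K$ to $\varphi(K)$ of length $n$. Place its first $n$ curves on successive pages, and drill them out together with the binding. The result is a union of $n$ regular ideal octahedra \cite[Section 2]{agol}, and the complement of $K$ is a Dehn filling of it. This gives the upper bound whenever $K$ is hyperbolic, since filling decreases volume \cite{thurston}.

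Let $X$ be the complement of $K$ and the binding. Cutting $X$ along the thrice-punctured sphere $S-K$ gives a pared manifold $S\times I$. It is acylindrical because $K$ and $\varphi(K)$ fill $S$, so $X$ is hyperbolic by Thurston's hyperbolization theorem. The bundles $X_m$ with monodromy $\varphi\tau_K^m$, where $\tau_K$ is the Dehn twist, are Dehn fillings of $X$ that converge to $X$ as $m\to\infty$.

For large $m$ the monodromy of $X_m$ is conjugate to $\pm R^{a_1}L^{b_1}\cdots R^{a_h}L^{b_h}$, with positive exponents and $R,L$ the standard unipotent matrices. The $2h$ syllables correspond to the fans of Farey triangles crossed by a period of its axis, and consecutive fans have adjacent pivots. With the slope $K$ placed at $\infty$, the endpoints of the axis move arbitrarily far apart as $m\to\infty$. So $K$ is a pivot. The pivots then give a path of length $2h$ from $K$ to $\varphi(K)$, and $2h\geq n$.

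By \cite[Theorem B.1]{gueritaud}, $\vol(X_m)\geq 2h\,\vt$, so $\vol(X)\geq\vt\, n$. By \cite{fkpcusp}, the maximal cusp torus of $X_m$ has area less than $2\sqrt3(\vo/\vt)h$, and each slope transverse to the fibers has length at least $4\sqrt6\,h/147$. Thus the meridian of the binding satisfies $\text{length}^2/\text{area}\geq n/6000$. This inequality depends only on the cusp shape, so it passes to $X$. A maximal cusp torus has area at least $\sqrt3/2$, so on it the meridian has length $l$ with $l^2\geq n/7000$. When $l>2\pi$, \cite[Theorem 1.1]{fkpfilling} shows that filling in the binding gives a hyperbolic manifold of volume at least
\[ (1-4\pi^2/l^2)^{3/2}\vol(X)\ \geq\ \vt\, n-42000\,\pi^2\vt .\]

Finally, if $(r,s)\neq(0,0)$, then $\varphi$ is non-trivial in $\mathrm{PSL}_2\Z$ and so moves some irrational $\theta$. Infinitely many pairwise disjoint Farey edges separate $\theta$ from $\varphi(\theta)$. Hence $n\to\infty$ as the slope of $K$ tends to $\theta$.
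\end{proof}

\subsection{Rounding}
We return to the setting of Section~\ref{sec:surgery}. Call $y\in\Z^N$ a {\em rounding} of $z\in\R^N$ if $y_g-1\leq z_g\leq y_g$ for all $g$. Roundings of $z$ correspond to the unit cubes of the integer grid that contain $z$. Put
\[ \phi_y(j)=\min\{\delta(y+a):a\in A_j\}. \]

\begin{lemma}\label{lem:round}\
\begin{enumerate}[(a)]
\item For every $y$, the maximum of $\phi_y$ on an interval is attained at an endpoint.
\item If $y$ is a rounding of a point of $\Lambda_0\otimes\R$, then $\min\phi_y\leq1$ and $\phi_y(0)\leq\phi_y(1)+1$.
\end{enumerate}
The same holds with $(\Lambda_Y,B)$ in place of $(\Lambda_0,A)$.
\end{lemma}

\begin{proof}
Let $\xi=y|_W$. Since $A\perp\Lambda_Y$, equation \eqref{eq:polar} gives
\[ \phi_y(j)=\Theta(\xi+j\mu)+\bigl(\delta(y)-\min\delta(y+\Lambda_Y)\bigr), \]
and there is a similar formula along the column. So (a) follows from Lemma~\ref{lem:rows}(a).

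If $y$ is a rounding of $z$, then checking each coordinate gives $\delta(y+b)\geq\delta(y)+z\cdot b$ for all $b\in\Z^N$. For $z\in\Lambda_0\otimes\R$, it follows that $y$ minimizes $\delta$ on $y+B$. Hence the bracket above vanishes and $\xi$ minimizes $\Theta$ on its column. Apply Lemma~\ref{lem:rows}(b).
\end{proof}

\begin{prop}\label{prop:flat}\
\begin{enumerate}[(a)]
\item Each vertex of $\Lambda_0$ or $\Lambda_Y$ is a difference of two vectors of defect at most $97$. In particular its coordinates are universally bounded, and at most $194$ of them lie outside $\{0,\pm1\}$.
\item A long string of $\Lambda_Y$ is hit by at most one vertex $v$ of $\Lambda_0$, and then $v\cdot e=\pm1$ for its marker $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be either empty or the block of a long string of $\Lambda_Y$. Fix $\omega\in\{0,1\}^E$ with $\lfloor|E|/2\rfloor$ ones, and let $\Omega=\{y\in\Z^N:y|_E=\omega\}$. Elements of $A$ are constant on $E$. Therefore
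\begin{equation}\label{eq:stay}
y\in\Omega,\quad a\in A,\quad \delta(y+a)<100\quad\Longrightarrow\quad y+a\in\Omega .
\end{equation}
Let $\Gamma$ be the group generated by those $y'-y\in\Lambda_0$ for which $y,y'\in\Omega$ have defect at most $32$. Call $u\in A_1$ a {\em step} if $u=y'-y$ for some $y,y'\in\Omega$ of defect at most $3$.

\smallskip
{\em Claim 1. Any two steps $u,u'$ are congruent modulo $\Gamma$.}

For integers $i,j$ we have $\binom{|i-j|}2\leq i(i-1)+j(j-1)$. So a step satisfies $\sum_g\binom{|u_g|}2\leq12$. Put $m_g=\max(1,|u_g|,|u'_g|)$. Follow the segment from $u$ to $u'$ through the unit cubes of the box $\prod[-m_g,m_g]$. This gives roundings $y_0,\dots,y_T\in\Omega$ of points of the segment, where $y_0$ rounds $u$, $y_T$ rounds $u'$, and consecutive terms differ by a unit vector. They satisfy $\delta(y_t)\leq\sum_g\binom{m_g}{2}\leq24$.

Now $y_t-u$ rounds a point of $\Lambda_0\otimes\R$, and $\phi_{y_t-u}(1)\leq24$. By Lemma~\ref{lem:round}(b) there is $z_t\in\Lambda_0$ with $\delta(y_t-u+z_t)\leq25$. We may take $z_0=0$ and $z_T=u-u'$. A vector of defect at most $25$ has coordinates in $[-6,7]$, so $\delta(y_{t+1}-u+z_t)\leq32$. With \eqref{eq:stay} this gives $z_{t+1}-z_t\in\Gamma$. Summing over $t$ proves the claim.

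\smallskip
{\em Claim 2. The group $\Gamma$ contains every $z\in\Lambda_0$ that vanishes on $E$.}

Let $\bar u\in A/\Gamma$ be the class of the steps, or $0$ if there are none. Suppose $y,y'\in\Omega$ have defect at most $3$ and $y'-y\in A_j$. If $j=0$, then $y'-y\in\Gamma$. Otherwise Lemma~\ref{lem:round}(a) and \eqref{eq:stay} express $\pm(y'-y)$ as a sum of $|j|$ steps. In both cases $y'-y\equiv j\bar u$.

Follow the segment from $0$ to $z$ to obtain roundings $y_0,\dots,y_T\in\Omega$ of its points, with $y_0\in\{0,1\}^N$, $y_T=y_0+z$, and consecutive terms differing by a unit vector. By Lemma~\ref{lem:round}(b) there are $a_t\in A_{j_t}$ with $\delta(y_t+a_t)\leq1$. We may take $a_0=0$ and $a_T=-z$. Then $\delta(y_{t+1}+a_t)\leq3$, so $a_{t+1}-a_t\equiv(j_{t+1}-j_t)\bar u$. As $j_0=j_T=0$, summing gives $z\in\Gamma$.

\smallskip
{\em Claim 3. Each generator $z=y'-y$ of $\Gamma$ involves only vertices that are differences of two elements of $\Omega$ of defect at most $97$.}

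Suppose a vertex $v$ occurs in $z$. After exchanging $y$ and $y'$ if necessary, its coefficient is positive. Take the maximal interval of vertices containing $v$ on which the coefficients of $z$ are positive, and let $t$ be the sum of these vertices. Then $t$ pairs non-negatively with the vertices of the interval, to $-1$ with its neighbors, and to $0$ with the rest. Hence $t\cdot(z-t)\geq0$, and \eqref{eq:polar} gives $\delta(y+t)\leq64$. If $t'$ is the sum over an initial segment of the interval, then $t'\cdot(t-t')\geq-1$, and so $\delta(y+t')\leq32+64+1$. By \eqref{eq:stay}, $y+t'\in\Omega$. The vertex $v$ is the difference of two such vectors $y+t'$.

\smallskip
With $E$ empty, Claims 2 and 3 give (a) for $\Lambda_0$. The symmetric argument gives (a) for $\Lambda_Y$. With $E$ a block, they show that the kernel of the functional $z\mapsto z\cdot e$ on $\Lambda_0$ is spanned by vertices. So at most one vertex lies outside the kernel. That vertex is constant on $E$ and $|E|>194$, so the constant is $\pm1$.
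\end{proof}

\subsection{Free strings}
Call a long string of $\Lambda_Y$ {\em free} if no vertex of $\Lambda_Y$ hits it.

\begin{prop}\label{prop:free}
In the setting of Section~\ref{sec:surgery}, the lattices $\Lambda_1$ and $\Lambda_2$ cannot each contain two disjoint coprime sets of free strings.
\end{prop}

\begin{proof}
Suppose they do. Let $I_a$ be the set of free strings of $\Lambda_a$, and let $e_i$ be the marker of $i\in I_1\cup I_2$.

\smallskip
{\em Step 1. Comparing Green matrices.}
Since the string $i$ is free, $\pi_Ye_i=x_{b+1}^*-x_b^*$, where $x_b,x_{b+1}$ are two consecutive vertices in it. Let $G$ be the Gram matrix of the vectors $e_i-\pi_Ye_i$. Use \eqref{eq:dual}, \eqref{eq:f}, and the identity $F_{b+1}F'_b-F_bF'_{b+1}=p_a$. They show that $G=G_1\oplus G_2$, where $G_a$ is the Green matrix $(f_if'_j/p_a)$ of $I_a$. The Gram matrix of the vectors $\pi_0e_i$ is
\begin{equation}\label{eq:gram}
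G_0=G-\frac{p_1p_2}{p_0}\,ss^T,\qquad s_i=\sigma\cdot e_i .
\end{equation}
It has corank at most one. After discarding at most one string we may assume it is invertible, and each $I_a$ is still coprime.

By Proposition~\ref{prop:flat}(b), $\pi_0e_i=\varepsilon_iv_i^*$ for signs $\varepsilon_i$ and distinct vertices $v_i$ of $\Lambda_0$. So the off-diagonal non-zero entries of $G_0^{-1}$ form a path, ordered as the $v_i$ are in $\Lambda_0$. Those of $G^{-1}$ form two paths, $I_1$ and $I_2$, each with at least two nodes. Inverting \eqref{eq:gram} gives
\[ G_0^{-1}=G^{-1}+\gamma\, tt^T,\qquad t=G^{-1}s,\quad\gamma\neq0 .\]
Let $S_a\subset I_a$ be the support of $t$ in $I_a$. The edges of the first path between $I_1$ and $I_2$ are exactly $S_1\times S_2$. So both sets are non-empty, and since a path has no cycle, one is a single node, say $S_2=\{j\}$. The edges within $I_2$ are then unchanged. As $j$ has valence at most two, it is an end of $I_2$ and $S_1$ is a single node. In the same way that node is an end of $I_1$.

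Reverse the chains if necessary so that $S_a$ is the last string of $I_a$, and so that the $v_i$ with $i\in I_1$ come first in $\Lambda_0$. From $s=Gt$ we get $s_i=k_af_i/p_a$ for $i\in I_a$, with real constants $k_a$.

\smallskip
{\em Step 2. The homology class of $K$.}
Let $z_a$ be the last vertex of $\Lambda_a$. As $z_a^*$ generates $\Lambda_a^*/\Lambda_a$, we may choose $w$ with $\pi_Yw=-m_1z_1^*-m_2z_2^*$. The integers $m_a$ may be changed freely modulo $p_a$. For $i\in I_a$ the number $w\cdot e_i=(k_a-m_a)f_i/p_a$ is an integer, and $\gcd(f_i)=1$. Hence $k_a$ is an integer, we may take $m_a=k_a$, and then $w\cdot e_i=0$ for all $i$.

For $i\in I_1$ and $j\in I_2$, equation \eqref{eq:gram} now reads
\[ \varepsilon_iF(v_i)\cdot\varepsilon_jF'(v_j)=-k_1k_2f_if_j, \]
where $F,F'$ are computed in $\Lambda_0$. Thus $\varepsilon_iF(v_i)=\kappa_1f_i$ and $\varepsilon_jF'(v_j)=\kappa_2f_j$ for constants with $\kappa_1\kappa_2=-k_1k_2$. These are integers, again because $\gcd(f_i)=1$ on each $I_a$. The off-diagonal entries of $G_0^{-1}$ and $G^{-1}$ agree within $I_a$. By Section~\ref{sec:green}, $\kappa_a$ therefore divides every gap between consecutive members of $I_a$. So $\kappa_a=\pm1$, and then $k_a=\pm1$.

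The dual of an end vertex restricts to the Poincar\'e dual of the core of a Heegaard solid torus. Hence $K$ is homologous to a connected sum $K'$ of suitably oriented cores of the two summands of $Y$.

\smallskip
{\em Step 3. The lattice $B$.}
Up to signs, $B$ has a basis forming a chain: the vertices of $\Lambda_1$, then $w$, then the vertices of $\Lambda_2$ in reverse. This chain is positive definite of determinant $p_0$, though $w$ may have weight one. Let $x^*\in B^*$ be the dual of its first vertex. Splitting off vertices of weight one gives $B\cong\Lambda(p_0,q')\oplus\Z^k$, where $|x^*|^2\equiv q'/p_0 \bmod 1$.

Let $v$ be the first vertex of $\Lambda_0$, and let $i\in I_1$. As $w\cdot e_i=0$, the projection of $e_i$ to $B^*$ is congruent to $f_ix^*$ modulo $B$. Its projection to $\Lambda_0^*$ is congruent to $\varepsilon_iF(v_i)v^*=\kappa_1f_iv^*$ modulo $\Lambda_0$. Since $\gcd(f_i)=1$, the vector $x^*+\kappa_1v^*$ lies in $\Z^N$. Its norm is an integer, so $q'\equiv-q_0 \bmod p_0$. Thus
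\[ B\cong\Lambda(p_0,p_0-q_0)\oplus\Z^k .\]

\smallskip
{\em Step 4. The knot $K$ is Floer simple.}
A column is a class of characteristic vectors of $\Z^N$ modulo $2(B\oplus\Lambda_0)$. By restriction, the columns correspond bijectively to the classes of characteristic covectors of $B$ modulo $2B$, and likewise for $\Lambda_0$. The minimum of $8\Theta$ on a column is the sum of the minima of $c^2-\operatorname{rank}$ on the two corresponding classes. By Step 3 and sharpness, these minima of $8\Theta$ add up, over all columns, to
\[ 4\sum_{\mathfrak t}d(L,\mathfrak t)+4\sum_{\mathfrak t}d(-L,\mathfrak t)=0 .\]
So $\Theta$ has a zero in every column. If $V_\xi$ and $H_\xi$ were both positive, Lemma~\ref{lem:cone} would make $\Theta$ positive on the whole column of $\xi$. Hence $V_\xi H_\xi=0$ for all $\xi$.

Since $K$ lies in an L-space and has a positive L-space surgery, its knot Floer complex in each spin$^c$ structure on $Y$ is a staircase \cite[Section 3]{oslens}, \cite[Section 3]{rr}. A staircase with more than one generator has $V,H>0$ at the Alexander gradings strictly between its extremes. Therefore $\widehat{HFK}(Y,K)$ has rank $|H_1(Y)|$. That is, $K$ is Floer simple.

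\smallskip
{\em Step 5. The knot $K$ is not hyperbolic.}
The knot $K'$ is Floer simple by the K\"unneth formula. Its exterior $X'$ is Seifert fibered over the disk with the meridian as a regular fiber, so it fibers over the circle. Ni--Wu prove that homologous Floer simple knots in an L-space have the same rational genus, and that one is rationally fibered if and only if the other is \cite[Corollary 5.3]{niwu}. So the exterior $X$ of $K$ also fibers, and the connected fibers $S$ and $S'$ of $X$ and $X'$ have the same Euler characteristic.

Let $n$ be the order of $[K]$. The fibration homomorphism $\pi_1X\to\Z$ sends $\mu$ to $n$, and modulo $n$ it descends to the homomorphism $\pi_1Y\to\Z/n$ given by linking with $[K]$. Let $J$ be the kernel of the latter. Any lift to $\pi_1X$ of an element of $J$ can be corrected by a power of $\mu$ to lie in $\pi_1S$. So $\pi_1S\to J$ is onto, and likewise $\pi_1S'\to J$ is onto. The second map is an isomorphism, because the meridian is central in $\pi_1X'$ and no non-trivial power of it lies in $\pi_1S'$.

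Thus $\pi_1S\to J$ is a surjection between free groups of the same finite rank, and so it is injective. The normal closure of $\mu$ in $\pi_1X$ therefore meets $\pi_1S$ trivially, and is infinite cyclic. The group of a finite volume hyperbolic manifold has no such normal subgroup.
\end{proof}

\begin{example}\label{ex:explicit}
Let
\[ q/p=[0;\,2,\ \underbrace{300,1,\dots,300,1}_{4\text{ pairs}},\ 1,\ \underbrace{200,1,\dots,200,1}_{20\text{ pairs}},\ 2]. \]
Then $L(p,q)\#L(p,q)$ contains no hyperbolic knot with a lens space surgery.

Indeed, if $\Lambda_a=\Lambda(p,q)$, all weights are at most $202$. So the four strings of size $300$ in each summand are free, and they form two pairs with gap $1$. If $\Lambda_a=\Lambda(p,p-q)$, the initial $2$ is replaced by $1,1$ and the parities are exchanged. Each summand now has ten disjoint pairs of strings of size $200$ with gap $1$. Only the eight vertices of weight $302$ can hit these strings, and each hits at most one. So in each summand at least two of the pairs are free. In both cases Proposition~\ref{prop:free} applies.
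\end{example}

\section{Typical connected sums of lens spaces}

For a typical $Y$ there are enough heavy vertices to hit many strings, so the count in Example~\ref{ex:explicit} is not available. We show that many hits would force an approximate algebraic relation among the largest partial quotients.

\subsection{Generic partial quotients}
Given $M$, call a partial quotient {\em large} if it is at least $M$. The {\em profile} of $\Lambda_Y$ is the vector of the numbers $M/c$, as $c$ runs over the large partial quotients of the fractions defining $\Lambda_1$ and $\Lambda_2$. Let $\mathcal Z_n\subset[0,1]^n$ be the union of the zero sets of the non-zero integer polynomials of degree at most $3$ with coefficients of absolute value at most $36$. It is compact and has measure zero.

\begin{prop}\label{prop:generic}
For each compact $\mathcal K\subset[0,1]^n-\mathcal Z_n$ there is an $M_0$ with the following property. In the setting of Section~\ref{sec:surgery}, if $M\geq M_0$ and the profile lies in $\mathcal K$, then all but at most six of the strings of $\Lambda_Y$ of size at least $M$ are free.
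\end{prop}

\begin{proof}
Take a sequence of counterexamples with $M\to\infty$. Let $i$ index the strings of size at least $M$, with sizes $n_i$ and markers $e_i$. Write $E_i$ both for the block and for the sum of its coordinate vectors. Let $v_j$ be the vertices of $\Lambda_Y$ that come from large partial quotients of odd index. If a vertex of $\Lambda_0$ hits the string $i$, let $u_i$ be that vertex, signed so that $u_i\cdot e_i=1$. Otherwise let $u_i=0$. Put $\hat\sigma=\sigma/|\sigma|$. It is constant on $E_i$, so $n_i(\hat\sigma\cdot e_i)^2\leq1$.

By Proposition~\ref{prop:flat}, the numbers $\Psi_{ij}=v_j\cdot e_i$ and $u_i\cdot e_k$ lie in $\{0,\pm1\}$, and $u_i\cdot e_k\neq0$ only if $u_i=\pm u_k$. Pass to a subsequence on which they are constant and
\[ M/|v_j|^2\to\alpha_j,\qquad M/n_i\to\beta_i,\qquad M/|u_i|^2\to\gamma_i,\qquad \sqrt M\,\hat\sigma\cdot e_i\to s_i, \]
where we set $\gamma_i=0$ if $u_i=0$. The point $(\alpha,\beta)$ lies outside $\mathcal Z_n$. In particular its coordinates are distinct and lie in $(0,1)$. Since $\beta_i<1$, eventually the only vertices of $\Lambda_Y$ heavy enough to hit the string $i$ are among the $v_j$.

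Expand $E_i=\sum_x(E_i\cdot x)x^*+(E_i\cdot\hat\sigma)\hat\sigma$, where $x$ runs over the vertices of $\Lambda_Y\oplus\Lambda_0$. The vertices of the string contribute nothing. Any other vertex has $E_i\cdot x=n_i(x\cdot e_i)$, with an error of $\pm1$ for the neighbors of the string. So \eqref{eq:approx} gives
\begin{equation}\label{eq:expand}
\beta_iE_i=\sum_j\Psi_{ij}\alpha_jv_j+\gamma_iu_i+s_i\sqrt M\,\hat\sigma+o(\sqrt M)
\end{equation}
in the Euclidean norm. Pairing with $E_k/n_k$ and taking the limit yields
\begin{equation}\label{eq:limit}
\beta_i\,(e_i\cdot e_k)=l_{ik}(\alpha)+\gamma_i\,(u_i\cdot e_k)+s_is_k,\qquad l_{ik}(\alpha)=\sum_j\Psi_{ij}\Psi_{kj}\alpha_j .
\end{equation}

\smallskip
{\em At most six of the $s_i$ are non-zero.}
No vertex of $\Lambda_0$ hits three of our strings. Otherwise, by \eqref{eq:limit}, the corresponding $3\times3$ matrix $\operatorname{diag}(\beta_i)-(l_{ik}(\alpha))$ would have rank at most two. Its determinant is a non-zero polynomial of the kind defining $\mathcal Z_n$, so this is impossible.

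Hence if seven of the $s_i$ are non-zero, then four of these indices, say $1,2,3,4$, satisfy $l_{ik}(\alpha)=-s_is_k\neq0$ for $i\neq k$. Then $l_{12}l_{34}=l_{13}l_{24}=l_{14}l_{23}$ at $\alpha$, and so these are identities of polynomials. By unique factorization, the six forms split into two triples of proportional forms, each triple containing one factor of each product. Viewed as edges of the complete graph on four nodes, one triple is a star and the other is a triangle. Say the triangle is $l_{12},l_{13},l_{23}$. These forms have coefficients in $\{0,\pm1\}$, so they agree up to sign. For each $j$ in their common support, the product of their three coefficients is $(\Psi_{1j}\Psi_{2j}\Psi_{3j})^2=1$. It follows that $l_{12}l_{13}l_{23}=(\sum\alpha_j)^3>0$, the sum being over that support. But this product equals $-(s_1s_2s_3)^2$, a contradiction.

\smallskip
{\em If $s_i=0$, then the string $i$ is free.}
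Suppose $\Psi_{ih}\neq0$. Then $|v_h|^2\geq n_i-1$ and $\alpha_h\neq\beta_i$, so $|v_h|^2-n_i$ grows linearly in $M$. By Proposition~\ref{prop:flat}(a), $v_h$ is non-zero on linearly many coordinates outside $E_i$. By the same proposition and the pigeonhole principle, along a subsequence there are linearly many such coordinates on which every $v_j$ has a fixed value $\varepsilon_j\in\{0,\pm1\}$ and $u_i$ has a fixed value $\varepsilon\in\{0,\pm1\}$. Restrict \eqref{eq:expand} to these coordinates, and substitute $\gamma_i=\beta_i-l_{ii}(\alpha)$ from \eqref{eq:limit}. We obtain
\[ \sum_j\Psi_{ij}\varepsilon_j\alpha_j+\varepsilon\bigl(\beta_i-l_{ii}(\alpha)\bigr)=0 .\]
This linear relation involves $\beta_i$ if $\varepsilon\neq0$, and $\alpha_h$ if $\varepsilon=0$. So $(\alpha,\beta)\in\mathcal Z_n$, a contradiction.
\end{proof}

\subsection{Random continued fractions}
Let $\theta=[0;c_1,c_2,\dots]$ be uniformly distributed in $(0,1)$, and put $D_n=\langle c_1,\dots,c_n\rangle$. We use the following classical facts \cite{khinchin}.
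\begin{itemize}
\item Given $c_1,\dots,c_n$, the remainder $[0;c_{n+1},\dots]$ has density between $\frac12$ and $2$.
\item The $\theta$ with given $c_1,\dots,c_n$ form an interval of length between $\frac12D_n^{-2}$ and $D_n^{-2}\leq2^{1-n}$.
\item Almost surely $\frac1n\log D_n\to\pi^2/(12\log2)<2$ (L\'evy's theorem).
\end{itemize}
Gaps and coprime sets of even indices are defined as in Section~\ref{sec:linear}.

\begin{lemma}\label{lem:gcd}
There is a $k$ such that, for independent $\theta_1,\dots,\theta_k$ and any $n_1,\dots,n_k\geq1$, the integers $D_{n_i}(\theta_i)$ have greatest common divisor $1$ with probability at least $\frac34$.
\end{lemma}

\begin{proof}
Let $t$ be a prime. Given $c_1,\dots,c_{n-1}$, the values $c_n=1,2$ each have probability at least $\frac1{12}$, and at most one of them makes $t$ divide $D_n$. So $\Pr(t\mid D_n)\leq\frac{11}{12}$.

Next, $D_m\leq\prod_{i\leq m}2c_i$, so $\sqrt{D_m}$ has expectation at most $c^m$ for a constant $c$. Thus $\Pr(D_m\geq\sqrt t)\leq c^mt^{-1/4}$, which bounds $\Pr(t\mid D_n)$ for $n\leq m$. For $n>m$, condition on $c_1,\dots,c_{n-m}$. Then $D_n=bD_{n-m}+aD_{n-m-1}$, where $a/b=[0;c_{n-m+1},\dots,c_n]$. If two fractions both make this divisible by $t$, then $t\mid ab'-a'b$. So at most one word of length $m$ with $b<\sqrt t$ does so. In all cases
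\[ \Pr(t\mid D_n)\leq2c^mt^{-1/4}+2^{2-m}. \]
Taking $m$ to be about a small multiple of $\log t$ gives $\Pr(t\mid D_n)=O(t^{-\eta})$ for some $\eta>0$, uniformly in $n$. Finally, $\sum_t\min(\frac{11}{12},O(t^{-\eta}))^k\to0$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:windows}
For each $\varepsilon>0$ there is an $R$ such that the following holds, for all sufficiently large integers $M$, with probability at least $1-\varepsilon$. The even indices $i\leq2RM$ with $c_i\geq M$ contain eight disjoint coprime sets.
\end{lemma}

\begin{proof}
Take $k$ from Lemma~\ref{lem:gcd}, and odd numbers $n_0,\dots,n_k\leq M/(8(k+1))$. Consider the event that the expansion begins $W_0,*,W_1,*,\dots,W_k,*$, where each $*$ is large, each $W_i$ is a word of length $n_i$ with no large entry, and $\gcd(\langle W_1\rangle,\dots,\langle W_k\rangle)=1$. The large entries then form a coprime set of even indices, all at most $2M$.

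If the $W_i$ were initial words of independent uniform numbers, they would satisfy these conditions with probability at least $\frac34-\frac M8\cdot\frac2M=\frac12$. By the density bound, our event has probability at least $\frac12(4M)^{-k-1}$. Different choices of $(n_i)$ give disjoint events, and the number of choices is at least a constant times $M^{k+1}$. So the first $2M$ indices contain a coprime set of the required kind with probability at least some $\eta>0$ independent of $M$. Each later window of $2M$ indices contains one with conditional probability at least $\eta/2$, whatever precedes it. Take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $(q_1/p_1,q_2/p_2)$ {\em exceptional} if $\Lambda(p_1,q_1)\oplus\Lambda(p_2,q_2)$ occurs as $\Lambda_Y$ in Section~\ref{sec:surgery}. The number of pairs with $p_1,p_2\leq Q$ is asymptotic to $9Q^4/\pi^4$, and $q_a\mapsto p_a-q_a$ is a bijection of them. So it suffices to show that only $o(Q^4)$ pairs are exceptional.

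Fix $\varepsilon>0$, take $R$ from Lemma~\ref{lem:windows}, and put $M=\lfloor(\log Q)/(4R)\rfloor$. For independent $\theta_1,\theta_2$, form the vector of the numbers $M/c$, as $c$ runs over the large terms among the first $13RM$ partial quotients of both. Its expected length is at most $52R$, so its length is at most $n_0=52R/\varepsilon$ with probability at least $1-\varepsilon$. By the density bound, the probability that it has length $n$ and lies in a given cube of side $h$ is at most $(52R(h+1/M))^n$. Cover a neighborhood of each $\mathcal Z_n$, $n\leq n_0$, by finitely many cubes of small total volume. This gives compact sets $\mathcal K_n\subset[0,1]^n-\mathcal Z_n$, independent of $Q$, such that for large $Q$ the following hold outside a set $\mathcal B$ of measure at most $5\varepsilon$.
\begin{enumerate}[(i)]
\item The vector above lies in $\mathcal K_n$ for some $n\leq n_0$.
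\item Each $\theta_a$ satisfies the conclusion of Lemma~\ref{lem:windows}.
\item Each $\theta_a$ has $D_{2RM}\leq Q$. (This uses L\'evy's theorem.)
\end{enumerate}

For $q/p=[0;c_1,\dots,c_\ell]$ with $p\leq Q$, there is an open interval $J_{q/p}$ of length $1/(2Q^2)$, with endpoint $q/p$, on which all expansions begin $c_1,\dots,c_\ell$. These intervals are disjoint. On $J_{q/p}$ we have $D_{\ell+1}>Q$, because $|\theta-q/p|>1/(2D_{\ell+1}^2)$. Also $\ell\leq3\log Q\leq13RM$ for large $Q$.

Suppose $J_{q_1/p_1}\times J_{q_2/p_2}$ contains a pair of irrationals outside $\mathcal B$. By (iii), both fractions have length at least $2RM$. By (ii), each $\Lambda(p_a,q_a)$ therefore has eight disjoint coprime sets of strings of size at least $M$. By (i), the profile lies in a coordinate projection of some $\mathcal K_n$. There are finitely many such projections, and each is compact and disjoint from the corresponding $\mathcal Z_{n'}$. If the pair were exceptional and $Q$ large, Proposition~\ref{prop:generic} would leave at least two of the eight sets in each summand entirely free. This contradicts Proposition~\ref{prop:free}.

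So for large $Q$ the rectangle of every exceptional pair lies in $\mathcal B$, up to measure zero. Hence there are at most $20\varepsilon Q^4$ exceptional pairs.
\end{proof}

\end{document}
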